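\documentclass[10pt,oneside,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ct}{C_{\triangle}}
\newcommand{\Ce}{C_{\mathrm{ev}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Lower Tails of the Least Eigenvalue and the Triangle Count\\ in Random Graphs of Edge Density Below One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study two moderate deviation problems for the uniform random graph with a fixed edge density $p$: the lower tails of the least eigenvalue and of the triangle count. Neeman, Radin and Sadun found both exponents for $p\ge1/2$ and left the case $p<1/2$ open. We determine the eigenvalue exponent in closed form for every $p<1/2$. It is attained by joining a very small set of vertices, with density $1-p$, to a much larger but still small set. The same construction shows that the symmetric bipodal phase of the edge-triangle model does not extend to the Erd\H{o}s--R\'enyi curve at any fixed $p<1/2$, which answers another question of these authors. For triangles we prove that the construction gives the exact exponent when $1/4\le p<1/2$ or $p\le1/50$. For the remaining densities we determine the triangle exponent only up to a factor $2^{2/3}$.

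\section{Introduction}\label{sec:intro}

The cheapest way for the Erd\H{o}s--R\'enyi graph $G(n,p)$ to lose a small fraction of its triangles is to lose edges. This is impossible in the uniform graph $G(n,m)$ with $m=p\binom n2+O(1)$ edges, where a triangle deficit has to come from large negative eigenvalues. \citet{RS15} showed that lowering the triangle density from $p^3$ to $p^3-\delta^3$ then costs entropy of order $\delta^2$, so that the entropy of the edge-triangle model is singular along the Erd\H{o}s--R\'enyi curve. They found the coefficient of $\delta^2$ at $p=1/2$. Much smaller deviations have Gaussian tails; see \citet{GGS20}.

Two constants appear in the earlier work. Let
\[
D(q\|p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},\qquad
c_p=\frac{\log\frac{1-p}{p}}{1-2p},\qquad k_p=\frac1{2p(1-p)},
\]
with $c_{1/2}=2$. The ratio $D(q\|p)/(q-p)^2$ tends to $k_p$ as $q\to p$. Its minimum is $c_p$, attained at $q=1-p$ (\citealp{H63,KS98}).

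For $p\ge1/2$, \citet{NRS23a} proved that a triangle deficit $\delta^3$ with $n^{-1/4}\ll\delta\ll1$, and likewise an eigenvalue below $-\delta n$, has probability $\exp\{-(c_p/2+o(1))\delta^2n^2\}$. For $p>1/2$ the optimal strategy lowers the density inside a small set to $1-p$; see also \citet{NRS23b}. For $p<1/2$, however, moving from $p$ to $1-p$ raises the density, and the same set produces an eigenvalue of the wrong sign. Three questions were left open in this case.

First, \citet{NRS23a} placed the constant for the least eigenvalue in $[c_p,k_p)$ but did not determine it. A similar sign condition enters the large deviation principle of \citet{CDG23} at the smaller scale $\sqrt n$. Second, the bounds of \citet{NRS23a} for triangles do not match. Third, the simplest candidate for an optimal graphon is the symmetric bipodal one, which has two equal blocks, density $p-\delta$ inside them and $p+\delta$ across. It gives the constant $k_p$. \citet{NRS24} proved that it is optimal on an open set containing the segment $\{p=1/2,\ 0<\delta<1/2\}$, and that a tripodal graphon beats it for small $\delta$ when $p<(3-\sqrt3)/6\approx0.2113$. They asked whether the symmetric bipodal phase extends to $\delta=0$ for the densities in between. \citet{DS25} studied the tripodal region below $0.2113$ numerically.

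We settle the first and third questions, and the second on more than half of its range. Define
\begin{equation}\label{eq:constants}
\Ce=c_p\Big(2-\frac{c_p}{k_p}\Big),\qquad \Ct=c_p^{2/3}(3k_p-2c_p)^{1/3}.
\end{equation}

\begin{theorem}[Theorems \ref{thm:ev} and \ref{thm:tri}, Corollary \ref{cor:bip}, informal version]
Let $p<1/2$. The constant that replaces $c_p$ for the least eigenvalue is $\Ce$. The constant for triangles is at most $\Ct$, and equals $\Ct$ if $p\ge1/4$ or $p\le1/50$. The symmetric bipodal graphon is not optimal for small $\delta$.
\end{theorem}

Both constants lie strictly between $c_p$ and $k_p$. At $p=1/4$ we have $(c_p,\Ce,\Ct,k_p)\approx(2.197,2.584,2.592,2.667)$. As $p\to0$, the constants $c_p$ and $k_p$ have orders $\log(1/p)$ and $1/p$, whereas $\Ct\sim(3/(2p))^{1/3}\log^{2/3}(1/p)$.

Our starting point is the argument by which \citet[Proposition 1.1]{FLW26} located the replica symmetric region of the two star model with fixed edge density. There the constraint removes the constant perturbation, the entropy is bounded using $c_p$, and the bound is attained by a \emph{hub}: a small set joined to all other vertices with density $1-p$. Such hubs also occur in \citet{KRRS18}. We attach the hub to a set of intermediate size instead, and lower the density inside that set very slightly. The edges of the hub are charged at the rate $c_p$ and those inside the intermediate set at the rate $k_p$. The hub is so small that its internal edges play no role. The perturbation therefore acts as the matrix
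\[
\begin{pmatrix}-x&y\\ y&0\end{pmatrix},\qquad\text{at a cost of }k_px^2+2c_py^2,
\]
and optimizing over $x,y$ gives \eqref{eq:constants}.

Most of the work goes into showing that nothing does better, since the pointwise bound with $c_p$ is no longer sharp. We use Legendre duality with a test kernel built from the extreme eigenfunction. The kernel assigns to each vertex a weight measuring how much it resembles a hub, and the cubic terms of the entropy then integrate to a square of the favorable sign. This gives $\Ce$. For triangles one must also show that a cheap negative eigenvalue forces a positive one, which offsets part of the deficit. Lemma \ref{lem:two} does this sharply for $p\ge1/4$. The restriction comes from the need to control the rest of the spectrum. For small $p$ we instead interpolate between the entropy and a quadratic cost, and test the stationarity conditions of a counterexample at one extremal vertex.

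Several questions remain. We conjecture that $\Ct$ is the exact constant for $1/50<p<1/4$ as well, but neither of our arguments reaches this interval. We also do not identify the optimal graphons for fixed $\delta>0$, or treat longer odd cycles.

Section \ref{sec:pre} states the results. Section \ref{sec:proof} proves them from three lemmas, which are established in Sections \ref{sec:spec} and \ref{sec:small}. The passage from kernels to random graphs is carried out in Appendix \ref{sec:app}.

\section{Preliminaries and main results}\label{sec:pre}

Throughout, $p\in(0,1/2)$ is fixed and $m=p\binom n2+O(1)$. For a graph $G$ on $n$ vertices, let $\lambda_{\min}(G)$ be the least eigenvalue of its adjacency matrix, and let $t_\triangle(G)$ be its number of triangles divided by $\binom n3$.

\begin{theorem}\label{thm:ev}
Let $0<p<1/2$ and $\sqrt n\ll L\ll n$. Both for $G\sim G(n,m)$ and for $G\sim G(n,p)$,
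\[
\log\PP\big(\lambda_{\min}(G)\le-L\big)=-\Big(\frac{\Ce}2+o(1)\Big)L^2 .
\]
\end{theorem}

For the results on triangles, set
\[
\Ct^-=\begin{cases}\Ct,&p\in(0,\frac1{50}]\cup[\frac14,\frac12),\\[2pt]
\max\{c_p,\,2^{-2/3}\Ct\},&p\in(\frac1{50},\frac14).\end{cases}
\]

\begin{theorem}\label{thm:tri}
Let $0<p<1/2$, $n^{-1/4}\ll\delta\ll1$ and $G\sim G(n,m)$. Then
\[
\frac{\Ct^-}2-o(1)\le-\frac1{\delta^2n^2}\log\PP\big(t_\triangle(G)\le p^3-\delta^3\big)\le\frac{\Ct}2+o(1).
\]
\end{theorem}

Let $\mathcal W_p$ be the set of graphons (symmetric measurable $W:[0,1]^2\to[0,1]$) with integral $p$. Write
\[
t_\triangle(W)=\int W(x,y)W(y,z)W(z,x)\dd x\dd y\dd z,\qquad I_p(W)=\frac12\int D(W\|p).
\]
Maximizing the entropy over a subset of $\mathcal W_p$ is the same as minimizing $I_p$ over it.

\begin{theorem}\label{thm:graphon}
Let $0<p<1/2$. As $\delta\downarrow0$,
\[
\frac{\Ct^-}2\,\delta^2\le\inf\big\{I_p(W):W\in\mathcal W_p,\ t_\triangle(W)=p^3-\delta^3\big\}\le\Big(\frac{\Ct}2+o(1)\Big)\delta^2 .
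\]
\end{theorem}

\begin{corollary}\label{cor:bip}
For every $p\in(0,1/2)$ and all sufficiently small $\delta>0$, the symmetric bipodal graphon does not maximize the entropy among graphons with edge density $p$ and triangle density $p^3-\delta^3$.
\end{corollary}

\begin{proof}
Its cost is $\frac14\{D(p-\delta\|p)+D(p+\delta\|p)\}=(k_p/2+o(1))\delta^2$. Since $c_p<k_p$, the AM--GM inequality gives $\Ct<k_p$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

We first normalize the entropy and reduce the theorems to two inequalities for kernels. Put $\zeta=1-2p$, $h=\log\frac{1-p}p$, and
\[
K=\frac{k_p}{c_p}=\frac{\sinh h}h,\qquad \kappa=K-1,\qquad \rho=\frac\kappa K,\qquad a=\frac p\zeta,\qquad A=a(1+a).
\]
Then $\Ce=c_p(1+\rho)$ and $\Ct=c_p(1+3\kappa)^{1/3}$. For $v\in[-1-a,a]$, let
\[
F(v)=\frac{D(p-\zeta v\|p)}{c_p\zeta^2},\qquad g=g(v)=v+v^2 .
\]
Positive values of $v$ correspond to removing edges, and $v=-1$ to the density $1-p$. Direct computation gives
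\begin{equation}\label{eq:F2}
F(0)=F'(0)=0,\qquad F(-1)=1,\qquad F''(v)=\frac{2K}{1-g/A}.
\end{equation}
In particular,
\begin{equation}\label{eq:Fpos}
F(v)\ge Kv^2+\frac K{3A}v^3\qquad(v\ge0).
\end{equation}

\begin{lemma}\label{lem:F}
\textup{(i)} There is a positive measure $\nu$ on $[0,1/A]$, with total mass $\kappa$ and barycenter $\mu:=K/(3\kappa A)-2$, such that
\[
F(v)=v^2+g^2\int\frac{\nu(\mathrm d\xi)}{1-\xi g}.
\]
In particular $F(v)\ge v^2$.

\textup{(ii)} As $p$ decreases, $\kappa$ increases and $\kappa A$ decreases. Moreover, $\kappa A\le1/6$.
\end{lemma}

\begin{proof}
Let $\Phi(u)=D(\frac{1-u}2\|\frac12)$. Taylor's formula gives $\Phi(u)=\int_0^1\frac{(1-x)u^2}{1-x^2u^2}\dd x$, and
\begin{equation}\label{eq:Phi}
F(v)=\frac{\Phi(\zeta(1+2v))-\Phi(\zeta)}{h\zeta}-v .
\end{equation}
Since $(1+2v)^2=1+4g$, the integrand of $\Phi(\zeta(1+2v))$ is a constant plus a positive multiple of $1/(1-\xi g)$, where $\xi=4x^2\zeta^2/(1-x^2\zeta^2)\le1/A$. The function $F(v)-v^2$ depends only on $g$ and vanishes to second order at $g=0$. Subtracting first order Taylor polynomials in $g$ therefore gives the representation. The mass and barycenter follow by comparison with $F(v)=Kv^2+Kv^3/(3A)+O(v^4)$.

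For (ii), use $A=1/(2\cosh h-2)$ to write
\[
\kappa A=\frac{\sum_{i\ge1}h^{2i}/(2i+1)!}{2\sum_{i\ge1}h^{2i}/(2i)!}.
\]
The ratios of corresponding coefficients decrease from $1/6$, so the quotient decreases in $h$ from $1/6$.
\end{proof}

A \emph{kernel} is a symmetric measurable function $V:\Omega^2\to[-1-a,a]$, where $\Omega$ is a measure space of arbitrary finite mass. We regard $V$ as an operator on $L^2(\Omega)$ and write
\[
\cF(V)=\int_{\Omega^2}F(V),\qquad T(V)=\tr V^3,\qquad \|V\|^2=\int_{\Omega^2}V^2 .
\]
Its largest eigenvalue is denoted by $\lambda(V)$.

\begin{proposition}\label{prop:main}
\textup{(i)} Every kernel with $\lambda(V)>0$ satisfies $c_p\cF(V)\ge\Ce\,\lambda(V)^2$.

\textup{(ii)} Every kernel with $T(V)>0$ satisfies $c_p\cF(V)\ge\Ct^-\,T(V)^{2/3}$.

\textup{(iii)} For every $\eta>0$ there are two-block kernels $V_1,V_2$ with values in $[-1,a)$ such that $\lambda(V_1)>1$, $c_p\cF(V_1)<\Ce+\eta$, $T(V_2)>1$ and $c_p\cF(V_2)<\Ct+\eta$.
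\end{proposition}

The proof uses the following three estimates. The first two are proved in Section \ref{sec:spec} and the third in Section \ref{sec:small}.

\begin{lemma}[One eigenvalue]\label{lem:one}
If $p\le1/4$ and $\lambda(V)>0$, then $\cF(V)\ge(1+\rho)\lambda(V)^2$.
\end{lemma}

\begin{lemma}[Two eigenvalues]\label{lem:two}
Let $1/4\le p<1/2$ and $\lambda=\lambda(V)>0$. Let $-\ell$ be the least eigenvalue of $V$ if $V$ has a negative eigenvalue, and let $\ell=0$ otherwise. Put $\ell_0=\min\{\ell,\rho\lambda\}$ and $R^2=\|V\|^2-\lambda^2-\ell^2$. Then
\[
\cF(V)\ge\lambda^2+\ell_0^2+\kappa(\lambda-\ell_0)^2+\frac{2K}5R^2 .
\]
\end{lemma}

\begin{lemma}[Small density]\label{lem:small}
If $p\le1/50$ and $T(V)>0$, then $\cF(V)^3\ge(1+3\kappa)T(V)^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For $0\le\ell<\lambda$, put $x=\lambda-\ell$, $y=\sqrt{\lambda\ell}$ and
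\[
Q(\lambda,\ell)=\lambda^2+\ell^2+\kappa(\lambda-\ell)^2=Kx^2+2y^2 .
\]
We have
\begin{equation}\label{eq:Q}
Q(\lambda,\ell)\ge(1+\rho)\lambda^2,\qquad Q(\lambda,\ell)^3\ge(1+3\kappa)(\lambda^3-\ell^3)^2,
\end{equation}
with equality when $\ell=\rho\lambda$ and when $y^2=\kappa x^2$, respectively. The first bound follows by minimizing over $\ell$. The second is the AM--GM inequality, because $3Q=(1+3\kappa)x^2+2(x^2+3y^2)$ and $\lambda^3-\ell^3=x(x^2+3y^2)$.

\smallskip\noindent\textbf{Step 1: the hub.}
Let $\Omega$ consist of blocks $\Omega_1,\Omega_2$ of masses $x/\varepsilon$ and $\varepsilon y^2/x$. Set $V=\varepsilon$ on $\Omega_1^2$, $V=0$ on $\Omega_2^2$, and $V=-1$ across. On the normalized indicators of the blocks, $V$ acts as $\left(\begin{smallmatrix}x&-y\\-y&0\end{smallmatrix}\right)$, which has eigenvalues $\lambda$ and $-\ell$. As $\varepsilon\to0$,
\[
\cF(V)=x^2F(\varepsilon)/\varepsilon^2+2y^2\longrightarrow Q(\lambda,\ell).
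\]
The equality cases of \eqref{eq:Q} now give (iii).

\smallskip\noindent\textbf{Step 2: the eigenvalue.}
Part (i) is Lemma \ref{lem:one} if $p\le1/4$. Otherwise it follows from Lemma \ref{lem:two} and \eqref{eq:Q}.

\smallskip\noindent\textbf{Step 3: triangles for $p\ge1/4$.}
Here $K\le4/(3\log3)<1.214$ and $\rho<0.18$. Rescale the measure so that $\lambda=1$, and put $C=(1+3\kappa)^{1/3}\le K$. In the notation of Lemma \ref{lem:two},
\[
T(V)\le1-\ell_0^3+R^2\min\{R,1\}.
\]
If $R\le0.59$, then concavity of $t\mapsto t^{2/3}$ and \eqref{eq:Q} give
\[
C\,T(V)^{2/3}\le Q(1,\ell_0)+\tfrac23K(1-\ell_0^3)^{-1/3}R^3\le Q(1,\ell_0)+\tfrac25KR^2\le\cF(V).
\]
If $R>0.59$, we use $\cF(V)\ge\|V\|^2\ge1+R^2$. The function $(1+R^2)^3/(1+R^2\min\{R,1\})^2$ is increasing, and at $R=0.59$ it exceeds $1.68>1+3\kappa$.

\smallskip\noindent\textbf{Step 4: triangles for $p<1/4$.}
Lemma \ref{lem:small} covers $p\le1/50$. For every $p$ we have $\cF(V)\ge\|V\|^2\ge T(V)^{2/3}$. Finally, let $x$ and $y$ be the $L^2$ norms of the pointwise positive and negative parts of $V$. Discarding the triangles of negative weight gives $T(V)\le x^3+3xy^2$. By \eqref{eq:Fpos} and the AM--GM inequality,
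\[
\cF(V)\ge Kx^2+y^2=\tfrac16\big\{(6K-2)x^2+2(x^2+3y^2)\big\}\ge2^{-2/3}(1+3\kappa)^{1/3}T(V)^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphon}]
For $W\in\mathcal W_p$, put $U=p-W$. Since $\int U=0$,
\begin{equation}\label{eq:expand}
t_\triangle(W)=p^3+3p\int_0^1\Big(\int_0^1U(x,y)\dd y\Big)^2\dd x-\tr U^3 .
\end{equation}
The constraint thus forces $\tr U^3\ge\delta^3$. The lower bound is Proposition \ref{prop:main}(ii) for $V=U/\zeta$.

For the upper bound, place two disjoint intervals in $[0,1]$ whose lengths are $\delta/\zeta$ times the masses of the blocks of $V_2$. Let $U$ take the values $\zeta V_2$ on the corresponding rectangles and vanish elsewhere. Then $\tr U^3=\delta^3T(V_2)$ and $I_p(p-U)=c_p\cF(V_2)\delta^2/2$.

We now equalize the degrees. Let $\hat U=PUP$, where $P$ is the orthogonal projection onto the functions of mean zero. Then $\|\hat U-U\|_\infty=O(\delta)$ and $\|\hat U-U\|=O(\delta^{3/2})$. Hence $p-\hat U\in\mathcal W_p$, with values bounded away from $0$ and $1$, and
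\[
\tr\hat U^3=\tr U^3+o(\delta^3),\qquad I_p(p-\hat U)=I_p(p-U)+o(\delta^2).
\]
For $\hat U$ the middle term in \eqref{eq:expand} vanishes. Multiplying $\hat U$ by a suitable number in $(0,1)$ makes the triangle density exactly $p^3-\delta^3$, and by convexity does not increase the cost. Now let $\eta\to0$.
\end{proof}

Theorems \ref{thm:ev} and \ref{thm:tri} are deduced from Proposition \ref{prop:main} in Appendix \ref{sec:app}.

\section{Spectral estimates and proofs of Lemmas \ref{lem:one} and \ref{lem:two}}\label{sec:spec}

For $0\le\theta<1$, put $K_\theta=K-\theta$ and
\[
F_\theta(v)=F(v)-\theta v^2,\qquad \Lambda_\theta(S)=\max_{-1-a\le v\le a}\{2Sv-F_\theta(v)\}.
\]
The function $\Lambda_\theta$ is convex, and $\Lambda_\theta(S)\le S^2/(1-\theta)$ by Lemma \ref{lem:F}. We also need a bound of Bernstein type.

\begin{lemma}\label{lem:bern}
Suppose that $\theta=0$, or that $\theta=2K/5$ and $p\ge1/4$. Let $\sigma=K/(3AK_\theta)$. Then
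\[
\Lambda_\theta(S)\le\frac{S^2}{K_\theta+\sigma S}\qquad\text{whenever }K_\theta+\sigma S>0 .
\]
\end{lemma}

\begin{proof}
Put $\eta=K/K_\theta\in\{1,5/3\}$ and $u=3\sigma v=\eta v/A$. In the second case $a\ge1/2$ and $A\ge3/4$. In both cases $u<3/2$ and $1+(\eta-1)g/A>0$. By \eqref{eq:F2},
\[
\frac{2K_\theta}{F_\theta''(v)}=\frac{1-g/A}{1+(\eta-1)g/A}
=1-u+\frac{u^2}\eta\cdot\frac{(\eta-1)(1+v)-A}{1+(\eta-1)g/A}.
\]
The last fraction is nonpositive if $\eta=1$ or $v\le0$. If $\eta=5/3$ and $v>0$, its denominator is at least $1$ and its numerator is at most $(1+a)(2/3-a)\le1/4<\eta/6$. The right side is therefore at most $1-u+u_+^2/6\le(1-2u/3)^{3/2}$, and so $F_\theta''(v)\ge2K_\theta(1-2\sigma v)^{-3/2}$.

Integrating twice gives $F_\theta(v)\ge K_\theta w^2$, where $w=(1-\sqrt{1-2\sigma v})/\sigma$. Since $v=w-\sigma w^2/2$, we obtain $2Sv-F_\theta(v)\le2Sw-(K_\theta+\sigma S)w^2$. Maximize over $w$.
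\end{proof}

In the next two proofs, a prime on a function on $\Omega$ means evaluation at the second coordinate of $\Omega^2$.

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $\omega=\sqrt\rho$. For $p\le1/4$ we have $\rho>0.17$, so $\omega>1/3$. We claim that $\Gamma(\tau):=\tau^2-\Lambda_0(\tau)$ satisfies
\begin{equation}\label{eq:Gamma}
\Gamma(\tau)\ge\frac{\rho\,\tau^2(1+\tau)^2}{(1+\omega|\tau|)^2}\qquad(\tau\in\mathbb R).
\end{equation}

For $\tau\ge0$, Lemma \ref{lem:bern} gives $\Lambda_0(\tau)\le\tau^2/\{K(1+2\rho\tau)\}$, because $1/(3AK)=\rho/(3\kappa A)\ge2\rho$. Also,
\[
1-\frac{\rho(1+\tau)^2}{(1+\omega\tau)^2}=\frac{1+\eta\tau}{K(1+\omega\tau)^2},\qquad\eta=\frac{2\omega}{1+\omega}.
\]
Since $\eta\ge1/2$, Cauchy--Schwarz yields $(1+\eta\tau)(1+2\rho\tau)\ge(1+\omega\tau)^2$. This proves \eqref{eq:Gamma} for $\tau\ge0$.

The Legendre transform of $\Phi$ is $\log\cosh$. Hence \eqref{eq:Phi} gives, with $g=\tau+\tau^2$,
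\[
\Gamma(\tau)=g-\frac1{h\zeta}\log\frac{\cosh(h\sqrt{1+4g}/2)}{\cosh(h/2)}.
\]
Thus $\Gamma(-1-\tau)=\Gamma(\tau)$, which extends \eqref{eq:Gamma} to $\tau\le-1$. By the product formula for $\cosh$, the second derivative of $\Gamma$ with respect to $g$ is a sum of positive multiples of terms $(\xi_i+g)^{-2}$ with $\xi_i>1/4$, so it decreases in $g$. Since $\Gamma=\rho g^2+O(g^3)$ near $g=0$, we get $\Gamma\ge\rho g^2$ for $g\le0$. This covers $-1\le\tau\le0$ and proves the claim.

Let $u$ be a unit eigenfunction for $\lambda=\lambda(V)$. Put $t=(1+\rho)\lambda$, $s=\sqrt t\,u$, $\pi=1/(1+\omega s^2)$, $\bar\pi=1-\pi$ and $\tau=ss'$. Since $(1+\omega|\tau|)^2\le1/(\pi\pi')$, \eqref{eq:Gamma} implies
\[
\Gamma(\tau)\ge\tau^2\big\{\rho\,\pi\pi'+2\rho\,(s\pi)(s'\pi')+\bar\pi\bar\pi'\big\}.
\]
Each term on the right integrates to a square. With $B=\int u^2\bar\pi$,
\[
\int\Gamma(\tau)\ge t^2\{\rho(1-B)^2+B^2\}\ge\frac{\rho\,t^2}{1+\rho}.
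\]
Therefore $\cF(V)\ge2\int V\tau-\int\Lambda_0(\tau)\ge2t\lambda-t^2/(1+\rho)=(1+\rho)\lambda^2$.
\end{proof}

To prove Lemma \ref{lem:two}, we add a positive semidefinite term to the rank one test kernel. The pairing of this term with $V$ is bounded below in terms of $\ell$.

\begin{proof}[Proof of Lemma \ref{lem:two}]
Take $\theta=2K/5$ and $\sigma=5/(9A)$. Since $K<1.214$ and $a\ge1/2$,
\begin{equation}\label{eq:num}
\theta<\tfrac12,\qquad K_\theta<0.73,\qquad\sigma(1+a)\le\tfrac{10}9 .
\end{equation}
Until the last step, $\ell_0$ denotes an arbitrary number in $(0,\rho\lambda]$.

\smallskip\noindent\textbf{Step 1: the test kernel.}
Set
\[
x=\lambda-\ell_0,\qquad r=\frac\lambda x,\qquad b=\frac{\ell_0}{\lambda+\ell_0},\qquad j=\frac{\kappa\lambda}{K_\theta\ell_0}\ge\frac53,\qquad\gamma=\frac\sigma{2j-1}.
\]
For a unit eigenfunction $u$ with eigenvalue $\lambda$, let
\[
s=\sqrt{\frac x{1-b}}\;u,\qquad\pi=\frac1{1+\gamma s^2},\qquad\bar\pi=1-\pi,\qquad\chi=\sqrt\gamma\,s\pi .
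\]
On $\Omega^2$, put $\tau=ss'$, $z=\gamma\tau$ and $\Delta=1/(\pi\pi')\ge(1+|z|)^2$. Define
\[
q=\pi\pi'+\chi\chi'=\frac{1+z}\Delta,\qquad
\bar q=\bar\pi\bar\pi'+\chi\chi'=\frac{z(1+z)}\Delta,
\]
\[
w=\pi\bar\pi'+\bar\pi\pi'-2\chi\chi'=1-\frac{(1+z)^2}\Delta,
\]
so that $0\le w\le1$. Finally, let
\[
S=\tau\{K_\theta(q+j\bar q)+(1-\theta)rw\},\qquad\Psi=\tau^2\{K_\theta q+(1-\theta)r^2w\}.
\]

\smallskip\noindent\textbf{Step 2: the pointwise bound $\Lambda_\theta(S)\le\Psi$.}
Suppose first that $z>-1$. Then $S=wS_0+(1-w)S_1$, where
\[
S_0=(1-\theta)r\tau,\qquad S_1=K_\theta\tau\,\frac{1+jz}{1+z}.
\]
We have $\Lambda_\theta(S_0)\le(1-\theta)r^2\tau^2$. Since $\sigma\tau=(2j-1)z$,
\[
K_\theta+\sigma S_1=K_\theta\,\frac{(1+jz)^2+j(j-1)z^2}{1+z}>0,
\]
and Lemma \ref{lem:bern} gives $\Lambda_\theta(S_1)\le K_\theta\tau^2/(1+z)$. The bound follows from the convexity of $\Lambda_\theta$.

Suppose next that $z=-y\le-1$. Write $v\in[-1-a,a]$ as $v=\xi\tau$. Then $\xi y\le\sigma(1+a)/(2j-1)$, so \eqref{eq:num} and $j\ge5/3$ give
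\[
\xi\le\frac1{2y},\qquad2\xi(jy-1)\le\frac{100}{63}.
\]
As $r\ge1$, the first bound implies $(r-\xi)^2\ge1-1/y$. Using $F_\theta(v)\ge(1-\theta)v^2$ and $4y/\Delta\le w\le1$, we find
\begin{align*}
\frac\Delta{\tau^2}\{F_\theta(v)-2Sv+\Psi\}
&\ge4y(1-\theta)(r-\xi)^2-K_\theta(y-1)\{1+2\xi(jy-1)\}\\
&\ge(y-1)\Big\{4(1-\theta)-\frac{163}{63}K_\theta\Big\}\ge0 .
\end{align*}

\smallskip\noindent\textbf{Step 3: integration.}
Let
\[
\alpha_1=\kappa x+(1-\theta)\lambda,\qquad\alpha_2=\kappa x-(1-\theta)\ell_0,\qquad E=2(1-\theta)r^2-K_\theta,
\]
\[
Q_\theta=\alpha_1\lambda-\alpha_2\ell_0=(1-\theta)(\lambda^2+\ell_0^2)+\kappa x^2 .
\]
Here $E>0$ by \eqref{eq:num}, and $\alpha_2>0$ because $\kappa x\ge\ell_0$. Define $d$ by $\int s^2\pi=x-d$. Then $\int s^2\bar\pi=x\ell_0/\lambda+d$, and
\begin{align}
\int\Psi&=K_\theta(x-d)^2+2(1-\theta)r^2(x-d)\Big(\frac{x\ell_0}\lambda+d\Big)-E\Big(\int s^2\chi\Big)^2\notag\\
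&\le Q_\theta-2\alpha_2d-Ed^2 .\label{eq:Psi}
\end{align}
The test kernel can be rewritten as
\[
S=uu'\Big\{\alpha_1+\frac{\alpha_2}{b(1-b)}\big[(\bar\pi-b)(\bar\pi'-b)+\chi\chi'\big]\Big\}.
\]
To check this, compare the coefficients of $\chi\chi'$, and evaluate the remaining biaffine expressions at $\bar\pi,\bar\pi'\in\{0,1\}$. Since $\chi^2=\pi\bar\pi$,
\[
\frac1{b(1-b)}\int u^2\{(\bar\pi-b)^2+\chi^2\}=\frac{(1-2b)\int u^2\bar\pi+b^2}{b(1-b)}=1+\frac d{\ell_0},
\]
and in particular $1+d/\ell_0\ge0$. Applying $\langle\phi,V\phi\rangle\ge-\ell\|\phi\|_2^2$ to $\phi=u(\bar\pi-b)$ and $\phi=u\chi$ gives $\int VS\ge\alpha_1\lambda-\alpha_2\ell(1+d/\ell_0)$. Together with Step 2 and \eqref{eq:Psi}, this yields
\begin{equation}\label{eq:master}
\cF(V)-\theta\|V\|^2\ge2\int VS-\int\Psi\ge Q_\theta-2\alpha_2(\ell-\ell_0)\Big(1+\frac d{\ell_0}\Big)+Ed^2 .
\end{equation}

\smallskip\noindent\textbf{Step 4: choice of $\ell_0$.}
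If $0<\ell\le\rho\lambda$, take $\ell_0=\ell$. If $\ell=0$, let $\ell_0\downarrow0$. In both cases the right side of \eqref{eq:master} is at least $Q_\theta$.

If $\ell>\rho\lambda$, take $\ell_0=\rho\lambda$. Then $\alpha_2=\theta\ell_0$, $r=K$ and $E\ge\theta$, so the right side is at least
\[
Q_\theta-2\theta(\ell-\ell_0)(\ell_0+d)+\theta d^2\ge Q_\theta-\theta(\ell^2-\ell_0^2).
\]
In all cases, adding $\theta\|V\|^2=\theta(\lambda^2+\ell^2+R^2)$ completes the proof.
\end{proof}

\section{Interpolation estimates and proof of Lemma \ref{lem:small}}\label{sec:small}

In this section $p\le1/50$. Lemma \ref{lem:F}(ii) and evaluation at $p=1/50$ give
\begin{equation}\label{eq:smallnum}
a\le\tfrac1{48},\quad A\le0.02127,\quad\kappa\ge5.29,\quad\kappa A\le0.113,\quad\tfrac13\le\mu A<(\mu+2)A\le0.3964 .
\end{equation}
The last chain uses $(\mu+2)A=(1+1/\kappa)/3$. For $0\le t\le\kappa$, define
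\[
F^t(v)=v^2+\kappa(\mu+1)v_+^3+tH(v),\qquad
H(v)=\begin{cases}v^2+v^3,&v\ge0,\\ g^2/(1+\mu|g|),&-1\le v\le0,\\ 0,&v\le-1.\end{cases}
\]
These functions are continuously differentiable. Moreover $F^\kappa\le F$, by \eqref{eq:Fpos} and Jensen's inequality in Lemma \ref{lem:F}(i).

\begin{proof}[Proof of Lemma \ref{lem:small}]
\textbf{Step 1: an extremal counterexample.}
Suppose the lemma fails. By approximation in $L^2$, it fails for a kernel on some weighted set of $N<\infty$ points. For small $\varepsilon>0$, the maximum of
\[
J=(1+3t)^{1/2}\,T(V)\Big(\int\{F^t(V)+\varepsilon\}\Big)^{-3/2}
\]
over $t\in[0,\kappa]$, kernels $V$ on $N$ points, and weights on these points then exceeds $1$. The maximum is attained, since $J$ is continuous and invariant under scaling of the weights.

Fix a maximizer, discard points of weight zero, and scale the weights so that $T(V)=\int\{F^t(V)+\varepsilon\}$. Then $J>1$ means that $T(V)<1+3t$. Also $t>0$, because $F^0(v)\ge v^2$ and $T(V)\le\|V\|^3$. Decreasing $t$ cannot increase $J$, so
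\begin{equation}\label{eq:budget}
\int H(V)\le\frac{T(V)}{1+3t}<1,\qquad\text{while}\qquad\|V\|^2+t\int H(V)<1+3t .
\end{equation}

Let $r=V(i,\cdot)$ be a row for which $d:=\int r^2$ is largest. Varying the weight of $i$ gives
\begin{equation}\label{eq:row}
\langle r,Vr\rangle=\int\{F^t(r)+\varepsilon\}.
\end{equation}
Suppose that $r_j=-u<0$. Increasing the entry $V(i,j)$ cannot increase $J$, so $2\langle r,V(j,\cdot)\rangle\le(F^t)'(-u)$. The derivative of $x\mapsto x^2/(1+\mu x)$ on $[0,\infty)$ lies in $[0,1/\mu]$, whence $H'(-u)\le u/\mu$. By Cauchy--Schwarz, the choice of $i$, and \eqref{eq:smallnum},
\[
d\ge-\tfrac12(F^t)'(-u)\ge u\Big(1-\frac\kappa{2\mu}\Big)\ge0.83\,u .
\]
Set $d_*=\max\{d,0.83\}$. Since also $u\le1+a$, every negative entry of $r$ satisfies
\begin{equation}\label{eq:neg}
|r_j|/d\le(1+a)/d_* .
\end{equation}

\smallskip\noindent\textbf{Step 2: reduction to a pointwise bound.}
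Let $\beta=2A/d_*\le0.0513$, and put
\[
M(v)=(1-\beta)H(v)+\beta v^2,\qquad M^*(\tau)=\max_{-1-a\le v\le a}\{2\tau v-M(v)\}.
\]
Since $\beta(1+t)<1$, \eqref{eq:budget} gives $\int M(V)<1+2t\beta$. Write $f(v)=F^t(v)/v^2\ge1$. We will show that for all nonzero entries $r_j,r_l$, with $\tau=r_jr_l/d$,
\begin{equation}\label{eq:point}
M^*(\tau)\le\tau^2\{f(r_j)+f(r_l)-1-2t\beta\}.
\end{equation}
Since $\int\tau^2=1$ and $M^*(0)=0$, integrating $2\tau V\le M(V)+M^*(\tau)$ then gives $\langle r,Vr\rangle<\int F^t(r)$, contradicting \eqref{eq:row}.

\smallskip\noindent\textbf{Step 3: entries of equal sign.}
Here $\tau>0$, so only $0\le v\le a$ matters in $M^*(\tau)$, and on this range $M(v)=v^2+(1-\beta)v^3$. If both entries are positive, \eqref{eq:point} follows from $M^*(\tau)\le\tau^2$ and $f(r_j),f(r_l)\ge1+t$.

Let the entries be $-u_1,-u_2<0$. If $\tau\ge4a$, then $M^*(\tau)\le2a\tau-a^2\le\frac7{16}\tau^2$. This suffices, because $2t\beta\le4\kappa A/0.83<\frac9{16}$. If $\tau\le4a\le1/12$, the tangent bound $v^3\ge\tau^3+3\tau^2(v-\tau)$ gives
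\[
M^*(\tau)\le\tau^2-(1-\beta)\tau^3+\tfrac94\tau^4\le\tau^2(1-0.76\,u_1u_2/d_*).
\]
Since $1+\mu/4\le1/(8A)$, we also have $f(-u)\ge1+8tA(1-u)_+^2$. After multiplying by $d_*/(tA)$ and using $tA\le0.113$, it is enough to check that
\[
6.7\,u_1u_2+6.6\{(1-u_1)_+^2+(1-u_2)_+^2\}\ge4 .
\]
We may assume $u_1,u_2\le1$. The left side is then a symmetric convex quadratic, whose minimum lies on the diagonal and equals $6.7\cdot13.2/19.9>4$.

\smallskip\noindent\textbf{Step 4: entries of opposite sign.}
Let $r_j>0>r_l$ and $y=-\tau$. Put $y_0=A/0.83$. By \eqref{eq:neg},
\[
y\le\beta/2,\qquad y\le y_0\,r_j/a\le y_0 .
\]
Only $v=-u\le0$ matters in $M^*(-y)$. If $u\ge1$, then $2yu-M(-u)\le0$. If $u\le1$, put $x=u(1-u)$. Since $u^2\ge H(-u)$ and $\beta\ge2y$,
\[
2yu-M(-u)\le2yx-(1-2y)\frac{x^2}{1+\mu x}.
\]
By \eqref{eq:smallnum}, $2y_0\le0.0513$ and $2(\mu+1)y_0\le0.956$. Maximizing over $x\ge0$ therefore gives
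\[
M^*(-y)\le y^2\psi(y),\qquad\psi(y)=\frac4{\big(\sqrt{1-2y}+\sqrt{1-2(\mu+1)y}\,\big)^2}.
\]
The function $\psi$ is convex on $[0,y_0]$, with $\psi(0)=1$ and $\psi(y_0)<2.9$. Hence $\psi(y)\le1+1.9\,r_j/a$. On the other hand,
\[
\kappa(\mu+1)a=\frac K{3(1+a)}-\kappa a>1.9,
\]
so $f(r_j)\ge1+t+1.9\,r_j/a$. As $f(r_l)\ge1$ and $2\beta<1$, \eqref{eq:point} follows.
\end{proof}

\begin{appendices}
\section{From kernels to Theorems \ref{thm:ev} and \ref{thm:tri}}\label{sec:app}

The methods here are known. We cover the event by convex sets around low rank matrices as in \citet{CD20}, and treat the bulk of the spectrum separately as in \citet{NRS23a}. For triangles we write $L=\delta n$, so that $L\gg n^{3/4}$.

Let $\PP_p$ be the law of $G(n,p)$, let $A_G$ be the adjacency matrix, and let $\mathbf J$ be the matrix of ones. Put $X=p(\mathbf J-\mathrm{Id})-A_G$. For symmetric matrices $Y$ with entries in $[p-1,p]$, let $I(Y)=\sum_{i<j}D(p-Y_{ij}\|p)$. If $Y$ has zero diagonal, Proposition \ref{prop:main} with counting measure and Pinsker's inequality give
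\begin{equation}\label{eq:matrix}
2I(Y)\ge\Ce\,\lambda(Y)_+^2,\qquad2I(Y)\ge\Ct^-(\tr Y^3)_+^{2/3},\qquad I(Y)\ge\|Y\|^2,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. We use three standard facts.
\begin{enumerate}
\item[(a)] If $\mathcal C$ is a closed convex set of such zero-diagonal matrices, then $\PP_p(X\in\mathcal C)\le\exp(-\inf_{\mathcal C}I)$; see \citet{CD20}.
\item[(b)] If $\phi$ is convex and $1$-Lipschitz for $\|\cdot\|$, then $\phi(X)$ differs from its median by at least $s$ with probability at most $4e^{-cs^2}$, where $c>0$ is absolute (\citealp{T95}).
\item[(c)] $\|X\|_{\op}\le2\sqrt n$ with probability tending to one (\citealp{FK81}).
\end{enumerate}

\begin{proof}[Proof of the upper bounds on the probabilities]
Since $G(n,p)$ has exactly $m$ edges with probability of order $1/n$, we may work under $\PP_p$. We may also ignore events of probability $O(e^{-k_pL^2})$.

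Put $s_n=4\sqrt n$. Apply (b) to the distance from $X$ to $\{Y:\|Y\|_{\op}\le s_n/2\}$, whose median is zero by (c). This gives a constant $B$ such that, outside a negligible event, the eigenvalues $\lambda_i$ of $X$ satisfy
\begin{equation}\label{eq:tight}
\sum_{|\lambda_i|>s_n}\lambda_i^2\le B^2L^2 .
\end{equation}

If $\lambda_{\min}(G)\le-L$, then $\lambda(X)\ge L-p$. Fix $\eta>0$ and an $\eta$-net of the unit sphere of size $e^{O(n)}=e^{o(L^2)}$. By \eqref{eq:tight}, some $u$ in the net has $\langle u,Xu\rangle\ge(1-3\eta B)L$. Apply (a) and \eqref{eq:matrix} to each of these half-spaces, and let $\eta\to0$. This proves the upper bound in Theorem \ref{thm:ev}.

Now suppose that $G$ has $m$ edges and $t_\triangle(G)\le p^3-\delta^3$. Expanding as in \eqref{eq:expand} gives $\tr A_G^3\ge p^3n^3-\tr X^3-O(n^2)$, so $\tr X^3\ge(1-o(1))L^3$.

Let $\varphi(x)=x_+^3$ for $x\le s_n$, continued by its tangent line beyond $s_n$. The functions $\tr\varphi(X)$ and $\tr\varphi(-X)$ are convex and $O(n^{3/2})$-Lipschitz. With high probability their difference equals $\tr X^3$, which has mean zero and variance $O(n^3)$. Their medians thus differ by $O(n^{3/2})$. By (b),
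\[
\tr\varphi(X)-\tr\varphi(-X)\le\eta L^3
\]
outside an event of probability $\exp\{-\Omega(L^6/n^3)\}$, which is negligible because $L\gg n^{3/4}$.

Let $Z$ be the part of the spectral decomposition of $X$ with $|\lambda_i|>\eta L$. By \eqref{eq:tight}, the eigenvalues with $|\lambda_i|>s_n$ contribute $O(s_nL^2)=o(L^3)$ to the last display, and those with $s_n<|\lambda_i|\le\eta L$ contribute at most $\eta B^2L^3$ to $\tr X^3$. Therefore $\|X-Z\|_{\op}\le\eta L$ and
\[
\operatorname{rank}Z\le B^2/\eta^2,\qquad\|Z\|\le BL,\qquad\tr Z^3\ge(1-O(\eta))L^3 .
\]
The set of symmetric matrices with these three properties has an $\eta L$-net of size $e^{O(n)}$. Thus $X$ lies in one of the convex sets $\{Y:\|Y-Z\|_{\op}\le2\eta L\}$ with $Z$ in the net. If $Y$ is in such a set and $I(Y)\le k_pL^2$, then
\[
|\tr Y^3-\tr Z^3|\le\|Y-Z\|_{\op}(\|Y\|+\|Z\|)^2=O(\eta L^3).
\]
By \eqref{eq:matrix}, $2I\ge(1-O(\eta))\Ct^-L^2$ on each of these sets. Apply (a) and let $\eta\to0$.
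\end{proof}

\begin{proof}[Proof of the lower bounds on the probabilities]
Let $V$ be $V_1$ or $V_2$ from Proposition \ref{prop:main}(iii). Choose two disjoint vertex sets whose sizes are $L/\zeta$ times the masses of its blocks, rounded down. Let the matrix $Y$ take the values $\zeta V$ on the corresponding blocks and vanish elsewhere. Put $\hat Y=PYP$ with $P=\mathrm{Id}-\mathbf J/n$. As in the proof of Theorem \ref{thm:graphon}, the entries of $\hat Y-Y$ are $o(1)$, $\|\hat Y-Y\|=o(L)$, and
\[
2I(\hat Y)=(c_p\cF(V)+o(1))L^2 .
\]

Under a measure $\mathbb Q$, include the edges independently with probabilities $p-\hat Y_{ij}$. The number of edges has mean $m+O(L)$ and variance of order $n^2$. By the local limit theorem for Bernoulli sums, it equals $m$ with probability $\Omega(1/n)$. By Hoeffding's inequality, $\log(\mathrm d\mathbb Q/\mathrm d\PP_p)\le I(\hat Y)+\eta L^2$ except with $\mathbb Q$-probability $e^{-\Omega(L^2)}$.

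For $V=V_1$, a top unit eigenvector $u$ of $\hat Y$ is orthogonal to the constants. So $\langle u,A_Gu\rangle$ has mean $-(\lambda(V_1)+o(1))L$, and it exceeds $-L$ with probability $e^{-\Omega(L^2)}$.

For $V=V_2$, the mean of $\tr A_G^3$ is $p^3n^3-(T(V_2)+o(1))L^3$. By the bounded differences inequality, $t_\triangle(G)>p^3-\delta^3$ has probability $e^{-\Omega(L^6/n^4)}=o(1/n)$.

In either case, the required event occurs together with the edge count $m$ with $\PP_p$-probability at least $\Omega(1/n)\exp\{-I(\hat Y)-\eta L^2\}$. This bounds its probability from below in both $G(n,p)$ and $G(n,m)$. Let $\eta\to0$.
\end{proof}
\end{appendices}

\end{document}
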